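\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\cS}{\mathcal{S}}

\title{Efficiency and Stability in Separable Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A separable cost sharing protocol splits the cost of every edge of a network among the
agents who use it. Can such a protocol keep selfish agents in a network whose cost is
within a constant factor of the optimum? For directed multicommodity networks this
question goes back to Chen, Roughgarden and Valiant~\cite{CRV}. The best published
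guarantee is logarithmic in the number $k$ of agents, even if the agents ignore all
improvements below a fixed constant factor.

We give a positive answer for approximate equilibria. Following Friedemann et
al.~\cite{Fri}, we look for $(\beta,\gamma)$-outcomes, which are $\beta$-approximate Nash
equilibria that cost at most $\gamma$ times the optimum. Our main result is that for every
$\beta>2$ such an outcome exists with $\gamma=1+2\beta(\beta-1)/(\beta-2)^2$. For example,
there is always a $(3,13)$-outcome. This holds for directed networks, and more generally
for arbitrary strategy sets with arbitrary monotone submodular costs. For $\beta>3$ we give
a polynomial-time reduction that stabilizes any given solution at a constant-factor loss in
cost. For general strategy sets the threshold $2$ is sharp: for every $\beta<2$ there are
games with fixed costs in which $\gamma$ must be $2^{\Omega(\log^* k)}$. Finally, exact
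stability can force $\gamma\in\Omega(\log k)$, and exact optimality rules out every
constant $\beta$.
\end{abstract}

\section{Introduction}
When several agents build a network together, someone has to decide who pays for the shared
edges. This decision determines which networks last, since an agent who is charged too much
will reroute. Equal sharing is the best-known rule. In a directed network with $k$ agents
it can make every stable network more expensive than the optimum by a factor close to
$H_k\approx\ln k$~\cite{ADKTWR}.

Chen, Roughgarden and Valiant~\cite{CRV} proposed to design the sharing rule. Their
\emph{separable} protocols may be tailored to the instance, but the users of an edge must
pay exactly its cost, and their shares may depend only on the set of users of that edge. If
all agents have the same sink, such a protocol can stabilize an optimal network. For
directed networks with arbitrary terminal pairs they left a gap between $3/2$ and $H_k$.
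Harks, Huber and Surek~\cite{HHS} single out the power of separable protocols as a central
open problem of the area. The constant guarantees that we know of all depend on special
structure, such as a common sink, undirected edges or matroid strategies.

Friedemann et al.~\cite{Fri} met a similar conflict between efficiency and stability in
Euclidean network creation, and they relaxed both goals at once. Their method is to find a
lower bound on each agent's cost that survives every deviation, and then to distribute the
edges so that nobody pays much more than her lower bound. We carry this idea over to
protocol design. There is no geometry here to supply the lower bounds, so we construct them
together with the network. It turns out that no special structure is needed once the agents
tolerate a factor larger than $2$.

\subsection{Related Work}
Anshelevich et al.~\cite{ADKTWR} showed that the Price of Stability of equal sharing is
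$H_k$ in directed networks. Their upper bound applies to arbitrary strategy sets. No
protocol that is oblivious to the network does better~\cite{CRV}; see~\cite{KS} for such
protocols with set-dependent costs. For equal sharing in undirected networks,
Mamageishvili~\cite{Mam} recently obtained the bound $\mathcal{O}((\log\log k)^2)$.

For protocols that may depend on the instance, Harks, Huber and Surek~\cite{HHS} describe
the enforceable networks by a linear program and give a lower bound of $15/14$ for
undirected graphs. Closest to our algorithmic result is the work of Harks, Hoefer, Huber and
Surek~\cite{HHHS}. They turn any solution into an exact equilibrium at no extra cost in
matroid games, in single-source games and in a class of series-parallel graphs, and they
point out that this is impossible in general graphs. They also note a constant bound for
undirected networks with fixed costs. For general nondecreasing cost functions, which need
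not be submodular, logarithmic bounds are tight~\cite{FH}.

Approximate equilibria were studied by Anshelevich et al.~\cite{ADTW} in a model where the
agents choose their own payments. There, an optimal network in an undirected graph can be
bought in a $3$-approximate equilibrium. For covering and facility location games,
primal-dual algorithms give approximate equilibria whose quality depends on the
approximation ratio of the algorithm~\cite{CH,Hoe}. For equal sharing, trade-offs between
$\beta$ and $\gamma$ appear in~\cite{CR,AL}, and the product $\beta\gamma$ cannot be less
than $H_k$. Indeed, in the example of~\cite{ADKTWR} one can let agent $i$ choose between a
common edge of cost $1+\varepsilon$ and a private edge of cost $1/(\beta i)$. Then no
$\beta$-approximate equilibrium uses the common edge. We are not aware of any earlier
protocol for directed multicommodity networks with constant $\beta$ and
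$\gamma\in o(\log k)$.

\subsection{Model and Notation}
A \emph{cost sharing game} has agents $[k]=\{1,\dots,k\}$ and a finite set $E$ of
resources. Agent $i$ has a nonempty family $\cS_i\subseteq 2^E$ of \emph{strategies}. Every
resource $e$ has a cost function $c_e\colon 2^{[k]}\to\mathbb{R}_{\ge0}$ that is monotone
and submodular, with $c_e(\emptyset)=0$. The resource has a \emph{fixed cost} if $c_e$ is
constant on nonempty sets. Nondecreasing concave functions of the total weight of the users
are another example. In a \emph{directed network game}, $E$ is the edge set of a directed
graph and $\cS_i$ is the set of paths between the two terminals of agent $i$.

In a \emph{profile} $S=(S_1,\dots,S_k)$, the users of $e$ are $N_e=\{i\mid e\in S_i\}$, and
we put $N(X)=\bigcup_{e\in X}N_e$ for $X\subseteq E$. The \emph{social cost} is
$\SC(S)=\sum_e c_e(N_e)$, and $\OPT$ is its minimum. For a vector $x$ and a set $X$ of
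indices, $x(X)$ is the sum of the entries in $X$. We write $A+i$ for $A\cup\{i\}$.

A \emph{separable protocol} specifies, for every resource $e$ and every set $A$ of agents,
nonnegative shares of the members of $A$ that sum to $c_e(A)$. An agent pays the sum of her
shares on the resources she uses. A profile is a \emph{$\beta$-approximate Nash equilibrium
($\beta$-NE)} if each agent pays at most $\beta$ times what she would pay after any
unilateral deviation. A \emph{$(\beta,\gamma)$-outcome} is a profile $S$ with
$\SC(S)\le\gamma\cdot\OPT$ that is a $\beta$-NE under some separable protocol.
In~\cite{CRV} a protocol must induce an exact equilibrium. We relax this requirement to a
$\beta$-NE and keep the other requirements. In particular, budget balance is always exact.

\subsection{Our Contribution}
For every $\beta\ne2$ we decide whether all cost sharing games have
$(\beta,\gamma)$-outcomes with constant $\gamma$. They do if $\beta>2$, and they do not if
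$\beta<2$. Table~\ref{tab} lists the results.

\begin{table}[ht]
\centering\small
\caption{Results on $(\beta,\gamma)$-outcomes. The positive results allow submodular costs.
The negative results use fixed costs and general strategy sets.}\label{tab}
\medskip
\begin{tabular}{@{}p{3.4cm}p{7.6cm}p{3.6cm}@{}}\toprule
\textbf{Optimal} ($\gamma=1$) & \textbf{Both goals relaxed} & \textbf{Stable} ($\beta=1$)\\
\midrule
No constant $\beta$ suffices [Thm.~\ref{thm:opt}] &
$\beta>2$: constant $\gamma$ [Thm.~\ref{thm:main}]\newline
$\beta>3$: polynomial-time reduction [Thm.~\ref{thm:alg}]\newline
$\beta<2$: $\gamma\ge 2^{\Omega(\log^*k)}$ [Thm.~\ref{thm:lower}] &
Best possible $\gamma$ is $\Theta(\log k)$ [Thm.~\ref{thm:exact}]\\
\bottomrule
\end{tabular}
\end{table}

Our main result, Theorem~\ref{thm:main}, shows that the logarithmic loss in directed
multicommodity networks disappears for every $\beta>2$. The proof splits each payment into
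two parts. The first part, the \emph{pledge}, is an amount below which no deviation can
bring the agent's cost. The second part is at most $\beta-1$ times as large and may be
placed on any resources that she uses. This is our counterpart of the distributable
spanners of~\cite{Fri}, in which every agent owns few edges. If the remaining cost cannot
be distributed in this way, then one of two moves decreases a potential. Either one agent
switches to a strategy that supports a larger pledge, or all users of the underfunded
resources reroute together. The second move descends from the exchange argument for
single-source games in~\cite{ADTW}.

Our lower bounds use strategy sets that are not sets of paths. So for directed network
games we prove only the positive result, and we make no claim about them for $\beta\le2$.
This includes the question of~\cite{CRV} in its exact form $\beta=1$.

\section{Social Optimum}\label{sec:opt}
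We first show that some loss in cost cannot be avoided. The construction has two
ingredients, which we use again in Section~\ref{sec:pos}. The first is a standard random
construction of a disperser.

\begin{lemma}\label{lem:pool}
Let $\delta,p\in(0,1)$, let $n,M$ be positive integers, and let
$s=\lceil(\ln M+(n+1)/p)/\delta\rceil$. Consider a pool of $nk\ge Ms$ resources. We can
give each of the $k$ agents a list of $Ms$ distinct resources of the pool, divided into $M$
consecutive \emph{blocks} of length $s$, with the following property. If at least $pk$
agents each select one of their blocks, then these blocks cover more than $(1-\delta)nk$
resources.
\end{lemma}
\begin{proof}
Choose the lists independently and uniformly. Fix a set $U$ of at most $(1-\delta)nk$
resources. A given agent has a block inside $U$ with probability at most
$M(1-\delta)^s\le e^{-(n+1)/p}$. For a given set of at least $pk$ agents, all of them have
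such a block with probability at most $e^{-(n+1)k}$. There are at most $2^{nk}2^k$ choices
for $U$ and the set of agents, so the union bound is less than $1$.
\end{proof}

\noindent The second ingredient limits what an agent can be charged for her list. Let
$q\ge2$ be an integer, and let $Y$ and $Z$ be disjoint lists of resources of fixed cost
$1$, where $Z$ has $J$ entries and $Y$ has $q^{J-1}$ blocks. The \emph{ladder from $Y$ to
$Z$} is the following family of strategies. Choose $j\in\{0,\dots,J-1\}$, cut $Y$ into
$q^j$ intervals of equal length, and take one of these intervals together with the first
$j$ entries of $Z$. Every strategy of the ladder contains a block of $Y$, and the strategy
with $j=0$ is $Y$.

\begin{lemma}\label{lem:ladder}
Suppose that the strategies of an agent include $Z$ and the ladder from $Y$ to $Z$. If she
plays a strategy of the ladder in a $\beta$-NE, and pays $x$ on $Y$ and $y$ on $Z$, then
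$x+y\le\beta\,(x/q+y+1)$.
\end{lemma}
\begin{proof}
If $j<J-1$, she can keep only the cheapest of the $q$ subintervals of her interval and add
the next entry of $Z$. If $j=J-1$, she can switch to $Z$. By separability, her shares on
the resources that she keeps do not change. The one new resource costs her at most $1$.
\end{proof}

\noindent The \emph{one-pool game} with parameters $n,\delta,q,J$ uses the lists $Y_i$ of
Lemma~\ref{lem:pool} for $p=1/2$ and $M=q^{J-1}$. Agent $i$ also has a list $Z_i$ of $J$
private resources. All resources have fixed cost $1$, and the strategies of agent $i$ are
$Z_i$ and the ladder from $Y_i$ to $Z_i$. Since each agent may play $Y_i$, we have
$\OPT\le nk$.

\begin{theorem}\label{thm:opt}
For every $\beta\ge1$ there is a game with fixed costs that has no $(\beta,1)$-outcome.
\end{theorem}
\begin{proof}
Take the one-pool game with $q=\lceil2\beta\rceil$, $n=2q+1$, $\delta=1/n$, $J=2n$ and $k$
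large. In an optimal profile at least $k/2$ agents play on their ladders, because otherwise
the cost exceeds $Jk/2=nk$. Hence more than $(n-1)k$ pool resources are used, and therefore
fewer than $k$ private ones. If the profile were a $\beta$-NE, then Lemma~\ref{lem:ladder}
would give $x\le2\beta(y+1)$ for each agent on her ladder. The pool would receive at most
$4\beta k\le(n-1)k$, which is too little.
\end{proof}

\section{Approximate Nash Equilibrium}\label{sec:main}
We now prove that cheap approximate equilibria exist in every game. Afterwards we turn the
proof into an algorithm.

\subsection{Existence}
To stabilize a profile $S$, it suffices to find shares $p_i(e)\ge0$ for $e\in S_i$ with
$\sum_{i\in N_e}p_i(e)=c_e(N_e)$ and
\begin{equation}\label{eq:stable}
p_i(S_i)\le\beta\Big(p_i(Q\cap S_i)+\sum_{e\in Q\setminus S_i}c_e(\{i\})\Big)
\qquad\text{for all $i$ and all }Q\in\cS_i.
\end{equation}
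As in~\cite{CRV,HHS}, the protocol uses these shares on $e$ if the set of users is $N_e$.
If it is $N_e+i$ with $i\notin N_e$, then agent $i$ pays all of
$c_e(N_e+i)\ge c_e(\{i\})$. For all other sets the cost is split equally.

A \emph{pledge} of agent $i$ for the strategy $S_i$ is a vector
$m_i\in\mathbb{R}_{\ge0}^E$ that vanishes outside $S_i$ and satisfies
\[
m_i(S_i\setminus Q)\le\sum_{e\in Q\setminus S_i}c_e(\{i\})\qquad\text{for all }Q\in\cS_i.
\]
Its \emph{level} is $\ell_i=m_i(S_i)$. The zero vector is always a pledge. We obtain other
pledges from prices.

\begin{lemma}\label{lem:pledge}
Let $S_i$ be a cheapest strategy of agent $i$ under prices $x$ with
$0\le x(e)\le c_e(\{i\})$ for all $e$. Then every vector $m_i$ with $0\le m_i\le x$ that
vanishes outside $S_i$ is a pledge for $S_i$.
\end{lemma}
\begin{proof}
We have $m_i(S_i\setminus Q)\le x(S_i\setminus Q)\le x(Q\setminus S_i)\le
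\sum_{e\in Q\setminus S_i}c_e(\{i\})$.
\end{proof}

\noindent A vector $v\in\mathbb{R}_{\ge0}^{[k]}$ \emph{fits} the resource $e$ if
$v(A)\le c_e(A)$ for all $A\subseteq[k]$. A \emph{state} is a profile together with a
pledge of every agent, such that $(m_i(e))_{i\in[k]}$ fits $e$ for every $e$. The
\emph{open cost} of $e$ is
\[
\rho(e)=c_e(N_e)-\sum_i m_i(e)\ge0,
\]
so that $\SC=\rho(E)+\ell([k])$. For $a\ge0$ we define
\[
f_a(X)=\rho(X)-a\cdot\ell(N(X))\qquad\text{and}\qquad \Def_a=\max_{X\subseteq E}f_a(X).
\]
The \emph{deficit} $\Def_a$ is nonnegative because $f_a(\emptyset)=0$. We call the state
\emph{$a$-distributable} if $\Def_a=0$.

We use the weighted form of Hall's theorem, which follows from the max-flow min-cut
theorem. It says that amounts $y(e)\ge0$ can be split among the users of the respective
resources, with agent $i$ receiving at most $u_i$ in total, if and only if
$y(X)\le u(N(X))$ for all $X\subseteq E$.

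\begin{lemma}\label{lem:dist}
The profile of a $(\beta-1)$-distributable state has shares that
satisfy~\eqref{eq:stable}.
\end{lemma}
\begin{proof}
By Hall's theorem we can split the open costs among the users so that agent $i$ receives at
most $(\beta-1)\ell_i$. Let $p_i$ be her pledge plus what she receives. Then
$p_i(S_i)\le\beta\ell_i$. Since $p_i\ge m_i$ and $m_i$ is a pledge, the expression in
parentheses in~\eqref{eq:stable} is at least $m_i(Q\cap S_i)+m_i(S_i\setminus Q)=\ell_i$.
\end{proof}

\noindent It remains to find a cheap distributable state. For this we need two standard
facts about polymatroids~\cite{Edm}. If $v$ fits $e$, then the \emph{room} of agent $i$ is
$\min_{A\ni i}(c_e(A)-v(A))$. It is the largest amount that can be added to $v_i$ so that
the vector still fits. For a fixed cost it is simply the part of the cost that $v$ does not
cover.

\begin{lemma}\label{lem:room}
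Let $v$ fit $e$ and vanish outside $N\subseteq[k]$.
\begin{enumerate}
\item[(a)] The room of $i$ is at least $c_e(N+i)-c_e(N)$ and at most
$\min\{c_e(\{i\}),\,c_e(N+i)-v(N)\}$.
\item[(b)] If all agents in a set $B$ have room $0$, then $c_e(B)\le v([k])$.
\end{enumerate}
\end{lemma}
\begin{proof}
For the upper bounds in (a), take $A=\{i\}$ and $A=N+i$. The lower bound is trivial if
$i\in N$. Otherwise every $A\ni i$ satisfies
\[
c_e(A)-v(A)\ge c_e((A\cap N)+i)-c_e(A\cap N)\ge c_e(N+i)-c_e(N).
\]
For (b), the function $c_e-v$ is nonnegative and submodular, so the sets on which it
vanishes are closed under union. Hence one such set $A$ contains $B$, and
$c_e(B)\le c_e(A)=v(A)$.
\end{proof}

\noindent Now fix $\beta>2$ and put
\[
b=\beta-1,\quad a=\frac{\beta-2}{2},\quad \sigma=\frac{\beta}{\beta^2-2\beta+2},\quad
h=\frac{\beta}{\beta-2},\quad K=\frac{2\beta(\beta-1)}{(\beta-2)^2}.
\]
Then $0<\sigma<1<h$, and substitution gives
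\begin{equation}\label{eq:const}
\Big(1-\frac ab\Big)(1-\sigma)=a\sigma,\qquad Ka\sigma-\sigma=h,\qquad (1+h)(1+a)=hb.
\end{equation}
We want a state with $\Def_b=0$. The potential that we use measures the deficit at the
smaller multiplier $a$:
\[
\Psi=\SC+K\cdot\Def_a.
\]

Consider a state with $\Def_b>0$. Let $F$ maximize $f_b$, and let $B=N(F)$. Then
\begin{equation}\label{eq:viol}
\rho(F)>b\cdot\ell(B).
\end{equation}
For $i\in B$ let $\mu_i(e)=c_e(N_e+i)-c_e(N_e)$, which is $0$ for $e\in S_i$. Let
$\nu_i(e)$ be the room of $i$ on $e$ under the current pledges. By Lemma~\ref{lem:room}(a),
\begin{equation}\label{eq:room}
\mu_i(e)\le\nu_i(e)\le\min\{c_e(\{i\}),\ \mu_i(e)+\rho(e)\}.
\end{equation}
For $t\in[0,1]$ define the prices
\[
x_i^t(e)=\begin{cases}\mu_i(e)+t\,(\nu_i(e)-\mu_i(e))&\text{if }e\in F,\\
\mu_i(e)&\text{if }e\notin F.\end{cases}
\]
They lie between $\mu_i$ and $\nu_i$, so Lemma~\ref{lem:pledge} applies to them. Let
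$D_i(t)=\min_{Q\in\cS_i}x_i^t(Q)$ and $R_i=D_i(1)$. The function $D_i$ is continuous and
nondecreasing, and $D_i(0)=0$ because $x_i^0(S_i)=0$.

The first move changes a single agent. To \emph{raise} $i\in B$, choose $t$ with
$D_i(t)=\sigma R_i$ and a cheapest strategy $Q$ under $x_i^t$. Agent $i$ withdraws her
pledge, switches to $Q$, and pledges $x_i^t(e)$ on each $e\in Q$. Below, primes refer to
the state after a move.

\begin{lemma}\label{lem:raise}
Raising $i$ yields a state with
\[
\SC'\le\SC+\sigma R_i\qquad\text{and}\qquad\Def_a'\le\Def_a+(1+a)\ell_i-a\sigma R_i.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:pledge} the new vector is a pledge, and its level is $\sigma R_i$. The
pledges still fit because $x_i^t\le\nu_i$. The cost of a resource $e\in Q$ grows by
$\mu_i(e)\le x_i^t(e)$, and no other cost grows. This proves the first inequality, and it
shows that $\rho'(e)\le\rho(e)+m_i(e)$ for all $e$.

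Let $X\subseteq E$. Its open cost grows by at most $\ell_i$. The total level of its users
loses at most $\ell_i$, and it gains $\sigma R_i$ if $X$ meets $Q$. Hence
\[
f_a'(X)\le f_a(X)+(1+a)\ell_i-
\begin{cases}a\sigma R_i&\text{if }X\cap Q\ne\emptyset,\\0&\text{otherwise.}\end{cases}
\]
It therefore suffices to show that $f_a(X)\le\Def_a-a\sigma R_i$ whenever
$X\cap Q=\emptyset$.

By~\eqref{eq:room} we have $R_i\le x_i^1(Q)\le x_i^t(Q)+\rho(Q\cap F)$. For such a set $X$
this gives
\[
\rho(F\setminus X)\ge\rho(Q\cap F)\ge(1-\sigma)R_i.
\]
Moreover,
\[
\ell(N(X\cup F))-\ell(N(X))\le\ell(N(F))-\ell(N(F\cap X))\le\frac{\rho(F\setminus X)}{b}.
\]
The first step uses $N(F\cap X)\subseteq N(F)\cap N(X)$, and the second step is the
inequality $f_b(F)\ge f_b(F\cap X)$. Together with~\eqref{eq:const} we obtain
\[
\Def_a\ge f_a(X\cup F)\ge f_a(X)+\Big(1-\frac ab\Big)\rho(F\setminus X)
\ge f_a(X)+a\sigma R_i.\qedhere
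\]
\end{proof}

\noindent The second move changes all agents in $B$. To \emph{release} $F$, let each
$i\in B$ choose a cheapest strategy $Q_i$ under $x_i^1$. For each resource $e$, go through
the agents of $B_e=\{i\in B\mid e\in Q_i\}$ in some order, and add an amount $z_i(e)$ to
entry $i$ of the vector $(m_j(e))_{j\in[k]}$ as follows.
\begin{itemize}
\item If $e\in F$, then $z_i(e)$ is the room of $i$ at that moment.
\item If $e\notin F$, then $z_i(e)=c_e(N+i)-c_e(N)$, where $N$ consists of $N_e$ and the
earlier agents of $B_e$.
\end{itemize}
Put $z_i(e)=0$ for $e\notin Q_i$. Finally, each $i\in B$ withdraws her old pledge, switches
to $Q_i$, and keeps $z_i$ as her new pledge.

\begin{lemma}\label{lem:release}
Releasing $F$ yields a state with
\[
\SC'\le\SC+R(B)-\rho(F)\qquad\text{and}\qquad\Def_a'\le\Def_a+(1+a)\ell(B)-\rho(F).
\]
\end{lemma}
\begin{proof}
The vectors fit after each addition. This holds by definition for $e\in F$ and by
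Lemma~\ref{lem:room}(a) for $e\notin F$. Withdrawing the old pledges preserves it. Rooms
only shrink during the additions, so $z_i(e)\le\nu_i(e)$ on $F$. By submodularity,
$z_i(e)\le\mu_i(e)$ outside $F$. Thus $z_i\le x_i^1$, and by Lemma~\ref{lem:pledge} the
vector $z_i$ is a pledge for $Q_i$ of level at most $R_i$.

Write $m_B(e)=\sum_{i\in B}m_i(e)$ and $z(e)=\sum_{i\in B}z_i(e)$. If $e\notin F$, then the
new cost of $e$ is at most $c_e(N_e\cup B_e)=c_e(N_e)+z(e)$, so
$\rho'(e)\le\rho(e)+m_B(e)$. If $e\in F$, then $N_e\subseteq B$, and the new set of users
is $B_e$. All these users have room $0$ at the end of the additions. So
Lemma~\ref{lem:room}(b) gives $c_e(B_e)\le m_B(e)+z(e)$, that is, $\rho'(e)\le m_B(e)$.
Summing up, we get
\[
\rho'(X)\le\rho(X\setminus F)+\ell(B)\qquad\text{for all }X\subseteq E.
\]
The case $X=E$, together with $\ell'([k])\le\ell([k])-\ell(B)+R(B)$, proves the first
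inequality. The agents outside $B$ are unchanged, and therefore
\[
f_a'(X)\le\rho(X\setminus F)+\ell(B)-a\cdot\ell(N(X)\setminus B)
=f_a(X\cup F)+(1+a)\ell(B)-\rho(F).
\]
This proves the second inequality.
\end{proof}

\noindent Raising helps if some $R_i$ is large, and releasing helps if the $R_i$ are small.
The next lemma shows that these two cases cover all possibilities.

\begin{lemma}\label{lem:progress}
Releasing $F$ or raising some agent of $B$ decreases $\Psi$ by at least $\rho(F)/(k+1)$.
\end{lemma}
\begin{proof}
Let $\Delta_i$ be the change of $\Psi$ when $i$ is raised, and let $\Delta_0$ be its change
when $F$ is released. Lemmas~\ref{lem:raise} and~\ref{lem:release} and~\eqref{eq:const}
give
\[
\Delta_i\le K(1+a)\ell_i-hR_i,\qquad
\Delta_0\le K(1+a)\ell(B)+R(B)-(K+1)\rho(F).
\]
In the following weighted sum the terms $R_i$ cancel. By~\eqref{eq:const}
and~\eqref{eq:viol},
\[
h\Delta_0+\sum_{i\in B}\Delta_i\le Khb\cdot\ell(B)-h(K+1)\rho(F)\le-h\rho(F).
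\]
The weights sum to at most $h+k$. Since $h>1$, one of the changes is at most
$-h\rho(F)/(h+k)\le-\rho(F)/(k+1)$.
\end{proof}

\noindent We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\beta>2$, every cost sharing game has a $(\beta,\gamma(\beta))$-outcome, where
\[
\gamma(\beta)=1+\frac{2\beta(\beta-1)}{(\beta-2)^2}.
\]
\end{theorem}
\begin{proof}
For each of the finitely many profiles, the admissible pledges form a nonempty polytope on
which $\Psi$ is continuous. Hence some state minimizes $\Psi$. An optimal profile with zero
pledges has $\Def_a=\OPT$ and $\Psi=(1+K)\OPT$. So the minimizing state has
$\SC\le\Psi\le\gamma(\beta)\OPT$. If it had $\Def_b>0$, then $\rho(F)>0$ and
Lemma~\ref{lem:progress} would contradict minimality. Thus it is
$(\beta-1)$-distributable, and Lemma~\ref{lem:dist} applies.
\end{proof}

\subsection{Computation}
The moves above make little progress when the deficit is small. Algorithm~\ref{alg}
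therefore stops early. It fixes the strategies of the agents who can pay without relying on
the pledges of the others, and it recurses on the remaining agents. This requires
$\beta>3$.

\begin{algorithm}[ht]
\caption{Turning a profile into a $\beta$-NE, for $\beta>3$.}\label{alg}
\KwIn{a game and a profile of social cost $C$}
\lIf{$C=0$}{\Return the profile with all shares $0$}
$\beta_0\gets(\beta+1)/2$ and $\theta\gets(\beta-3)/(4(\beta-1))$; set all pledges to $0$\;
\While{$\Def_{\beta_0-1}>\theta C$}{
  apply the move that decreases $\Psi$ most, with the constants for $\beta_0$\;}
$w(e)\gets c_e(N_e)$ for all $e$\;
let $F^*$ maximize $w(X)-(\beta-1)\ell(N(X))$ over $X\subseteq E$, and let
$B^*\gets N(F^*)$\;
let $\hat c_e\gets c_e$ for $e\in F^*$, and $\hat c_e(T)\gets c_e(T\cup N_e)-c_e(N_e)$ for
$e\notin F^*$\;
recurse on the agents $B^*$ with costs $\hat c$ and their current strategies\;
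the other agents keep their strategies, pay their pledges, and split the remaining cost of
each resource among its users outside $B^*$, with agent $i$ taking at most
$(\beta-1)\ell_i$ in total\;
\end{algorithm}

\begin{theorem}\label{thm:alg}
Fix a rational $\beta>3$. Suppose that the cost functions are integer-valued and can be
evaluated in polynomial time, and that a cheapest strategy of each agent under nonnegative
prices can be found in polynomial time. Given a profile of cost $C$, Algorithm~\ref{alg}
can be implemented in polynomial time, and it returns a profile of cost at most
$2\gamma\big(\frac{\beta+1}{2}\big)C$ with shares that satisfy~\eqref{eq:stable}.
\end{theorem}
\begin{proof}
We first analyze the loop. Each deficit, and each of the sets $F$ and $F^*$, is found by a
minimum cut computation. Rooms are found by submodular function minimization, which takes
polynomial time~\cite{GLS}. When raising $i$, we take $t$ to be the largest multiple of
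$1/G$ in $[0,1]$ with $D_i(t)\le\sigma R_i$, where $G=\lceil2Ka(k+1)\rceil$.
By~\eqref{eq:room} the function $D_i$ is $\rho(F)$-Lipschitz, so the new level lies between
$\sigma R_i-\rho(F)/G$ and $\sigma R_i$. The proof of Lemma~\ref{lem:raise} then goes
through with an additional term $a\rho(F)/G$ in the bound on $\Def_a'$. Hence each
iteration decreases $\Psi$ by at least
\[
\frac{\rho(F)}{2(k+1)}\ge\frac{\Def_{\beta_0-1}}{2(k+1)}>\frac{\theta C}{2(k+1)}.
\]
Initially $\Psi=\gamma(\beta_0)C$. So there are $\mathcal{O}(k)$ iterations, and afterwards
$w(E)\le\gamma(\beta_0)C$. After $j$ iterations all pledges are multiples of $G^{-j}$, so
they have polynomially many bits.

Next we bound the cost passed to the recursion. The functions $\hat c_e$ are
integer-valued, monotone and submodular, and under them the current strategies of $B^*$
cost $w(F^*)$. Comparing $F^*$ with the empty set gives $(\beta-1)\ell(B^*)\le w(F^*)$.
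Hence
\[
w(F^*)\le\rho(F^*)+\ell(B^*)\le\theta C+\beta_0\,\ell(B^*)
\le\theta C+\frac{\beta_0}{\beta-1}\,w(F^*),
\]
which means $w(F^*)\le C/2$. So the recursion has depth $\mathcal{O}(1+\log C)$.

Now we show that the last line can be carried out. Let $A_e=N_e\setminus B^*$, and let
$T_e\subseteq B^*$ be the set of users of $e$ returned by the recursion. These users pay
$\hat c_e(T_e)$. This leaves
\[
y(e)=c_e(A_e\cup T_e)-\hat c_e(T_e)
\]
for the agents in $A_e$. If $e\in F^*$, then $A_e=\emptyset$ and $y(e)=0$. If
$e\notin F^*$, then $c_e(A_e)\le y(e)\le w(e)$ by submodularity and monotonicity. In
particular, the pledges of $A_e$ on $e$ do not exceed $y(e)$. For
$X\subseteq E\setminus F^*$, comparing $F^*$ with $F^*\cup X$ gives
\[
w(X)\le(\beta-1)\,\ell(N(X)\setminus B^*).
\]
By Hall's theorem the required split exists, and a maximum flow finds it.

The agents outside $B^*$ satisfy~\eqref{eq:stable} by the argument of
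Lemma~\ref{lem:dist}. The agents in $B^*$ satisfy it for $\hat c$ by induction on $C$, and
hence also for $c$, because $\hat c_e(\{i\})\le c_e(\{i\})$. Again by induction, the total
cost is at most $w(E)+2\gamma(\beta_0)\cdot C/2\le2\gamma(\beta_0)C$.
\end{proof}

\noindent In a network, a cheapest strategy is a shortest path. Since $\gamma(3)=13$ and
$\gamma(4)=7$, we obtain the following.

\begin{corollary}
Every directed network game has a $(3,13)$-outcome and a $(4,7)$-outcome. For integer costs
that can be evaluated in polynomial time, any $\alpha$-approximation of the social optimum
can be turned into a $(5,26\alpha)$-outcome in polynomial time.
\end{corollary}

\section{Price of Stability}\label{sec:pos}
We now show that Theorem~\ref{thm:main} fails for smaller $\beta$. For exact equilibria,
the one-pool game already shows that no protocol improves on equal sharing by more than a
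constant factor.

\begin{theorem}\label{thm:exact}
For every large $k$ there is a game with $k$ agents and fixed costs in which every
$(1,\gamma)$-outcome has $\gamma\ge(\frac18-o(1))\log_2k$.
\end{theorem}
\begin{proof}
Take the one-pool game with $n=4$, $\delta=1/2$ and $q=2$. The lists have length
$\mathcal{O}(J2^J)$, so we can choose $J=(1-o(1))\log_2k$. In an exact equilibrium, each
agent pays at most $2$ for the pool by Lemma~\ref{lem:ladder}. If at least $k/2$ agents
played on their ladders, then more than $2k$ pool resources would be used, and they could
not be paid for. So the cost is at least $Jk/2$, whereas $\OPT\le4k$.
\end{proof}

\noindent With the upper bound $H_k$ of~\cite{ADKTWR}, the best guarantee for fixed costs
and $\beta=1$ is therefore $\Theta(\log k)$.

For $\beta>1$ this argument breaks down, since an agent who pays $y$ for private resources
accepts about $(\beta-1)y$ on the pool. To limit these payments, we let the ladders lead
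into a second shared pool. If $\beta-1<1$, then this pool can be more expensive than the
first one and still be too cheap to finance it. Repeating this step makes the cost grow
geometrically.

\begin{theorem}\label{thm:lower}
Fix $1\le\beta<2$ and $\lambda>1$ with $\lambda(\beta-1)<1$. For every large $k$ there is a
game with $k$ agents and fixed costs in which every $(\beta,\gamma)$-outcome has
$\gamma\ge\lambda^{(1-o(1))\log^*k}$.
\end{theorem}
\begin{proof}
Let $r\ge2$ be an integer, and put
\[
\delta=\frac{1-\lambda(\beta-1)}{6},\quad q=\Big\lceil\frac2\delta\Big\rceil,\quad
n_1=\Big\lceil\frac1\delta\Big\rceil,\quad n_{g+1}=\lceil\lambda n_g\rceil,\quad
p=\frac1{2rn_r}.
\]
There are $r$ disjoint pools, and pool $g$ has $n_gk$ resources of fixed cost $1$. For
$g=r,r-1,\dots,1$, apply Lemma~\ref{lem:pool} to pool $g$ with parameters $\delta$, $p$,
$n_g$ and $M_g$. Call the resulting lists $Y_{i,g}$ and their length $L_g$. Here $M_r=1$,
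and $M_g=q^{L_{g+1}-1}$ for $g<r$. The lengths do not depend on $k$ and satisfy
$L_1\ge\dots\ge L_r$, so the lemma applies whenever $k\ge L_1$.

For $g<r$, the strategies of \emph{type $g$} of agent $i$ form the ladder from $Y_{i,g}$ to
$Y_{i,g+1}$. Her only strategy of type $r$ is $Y_{i,r}$. Thus each list $Y_{i,g}$ is itself
a strategy. She has one more strategy, which consists of a private resource of cost $n_r$.
Since each agent may play $Y_{i,1}$, we have $\OPT\le n_1k$.

Consider a $\beta$-NE under any separable protocol. Because of the private resources,
nobody pays more than $2n_r$. Call a type \emph{popular} if at least $pk$ agents play it.
We claim that no type $g<r$ is popular.

Otherwise let $g<r$ be the smallest popular type, and let $P$ be the total payment of the
agents of type $g$ on pool $g$. By Lemma~\ref{lem:pool}, more than $(1-\delta)n_gk$
resources of this pool are used. Its only other users have type $g-1$, and together they
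pay at most $2n_r\cdot pk\le k$. Since $\delta n_g\ge1$, we get
\[
P\ge(1-2\delta)\,n_gk.
\]
On the other hand, suppose that an agent of type $g$ pays $x$ on pool $g$ and $y$ on pool
$g+1$. Lemma~\ref{lem:ladder} and $\beta/q\le\delta$ give $(1-\delta)x\le(\beta-1)y+2$. By
budget balance, the payments on pool $g+1$ sum to at most
$n_{g+1}k\le(\lambda n_g+1)k$. Hence
\[
(1-\delta)P\le\big((\beta-1)\lambda n_g+3\big)k\le(1-3\delta)\,n_gk.
\]
This is a contradiction because $(1-\delta)(1-2\delta)>1-3\delta$, and the claim follows.

If type $r$ is popular, then the cost exceeds $(1-\delta)n_rk$. If it is not, then fewer
than $rpk\le k/2$ agents use any pool, and the others buy their private resources. In both
cases the cost is at least $n_rk/2\ge\frac12\lambda^{r-1}\OPT$.

It remains to choose $r$. We have $L_r\le2^{\mathcal{O}(r)}$. For $g<r$ we have
$L_{g+1}\ge L_r\ge(n_g+1)/p$, so the blocks in pool $g$ have length
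$\mathcal{O}(L_{g+1})$, and $L_g\le2^{\mathcal{O}(L_{g+1})}$. The constants depend only on
$\beta$ and $\lambda$. Thus $\log^*L_1\le r+\log^*r+\mathcal{O}(1)$, and the condition
$k\ge L_1$ allows $r=(1-o(1))\log^*k$.
\end{proof}

\begin{corollary}
Let $\beta\ge1$ with $\beta\ne2$. There is a constant $\gamma$ such that every cost sharing
game has a $(\beta,\gamma)$-outcome if and only if $\beta>2$.
\end{corollary}

\section{Conclusion}
We have shown that separable protocols can be nearly efficient and nearly stable at the
same time, in directed networks and in all other games with submodular costs. The guarantee
does not depend on the number of agents or on the hardness of the underlying optimization
problem. For general strategy sets, the tolerance needed for this has a sharp threshold at
$2$. Both proofs lead to this value for the same reason. One unit of pledges supports
$\beta-1$ units of other costs, but it may leave one unit unpaid when its owner reroutes.

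We have not determined the behavior at $\beta=2$, or the true growth of $\gamma$ for
$1<\beta<2$. It would also be good to have a polynomial-time algorithm for $2<\beta\le3$.
Finally, two paths that meet can be recombined, which the strategies in our lower bound
cannot. So in directed networks a constant $\gamma$ may be achievable for every $\beta>1$.

\end{document}
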